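\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\leg}[2]{\Bigl(\frac{#1}{#2}\Bigr)}
\newcommand{\Cl}{\operatorname{Cl}}
\def\cA{{\mathcal A}}\def\cD{{\mathcal D}}\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}\def\cP{{\mathcal P}}\def\cQ{{\mathcal Q}}
\def\cR{{\mathcal R}}\def\cS{{\mathcal S}}
\def\le{\leqslant}\def\ge{\geqslant}

\begin{document}
\title[Sums of powerful numbers]{On a problem of Erd\H os and Ivi\'c:\\ five cube-full numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that every large natural number is the sum of at most five cube-full numbers, so that these form an asymptotic basis of order $4$ or $5$. We also prove that, for each odd $k\ge 3$, every large natural number is the sum of a square, a squareful number and a $k$th power. Both results are unconditional.
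\end{abstract}
\maketitle

\section{Introduction}
A natural number is \emph{$r$-full} when it is divisible by the $r$th power of each of its prime factors. Such numbers outnumber the $r$th powers by only a constant factor, so counting alone gives little reason to expect that they are easier to use as summands. Erd\H os and Ivi\'c asked whether every large integer is the sum of at most $r+1$ of them (see \cite[Problem 1107]{Bloom}). Heath-Brown \cite{HB} proved this for the squareful numbers, the case $r=2$. For the cube-full numbers, Beyer de Ryke \cite{BdR} has recently shown that three summands fail for a set of positive lower density. The best upper bound that we have found in the literature is seven, which comes from Linnik's theorem on sums of cubes \cite{Lin43}. We reduce this to five.

\begin{theorem}\label{t1}
Let $\varepsilon>0$. Every sufficiently large natural number $n$ which is not a cube has a representation
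\begin{equation}\label{1.1}
n=ax_0^3+c(x_1^3+x_2^3+x_3^3+x_4^3)
\end{equation}
in natural numbers, where $a\in\{1,5^4,5^5,7^4,7^5\}$ and $c$ is a cube-full number not exceeding $n^\varepsilon$.
\end{theorem}

Each of the five terms in (\ref{1.1}) is cube-full, as is any cube. Together with \cite{BdR}, this gives the following conclusion.

\begin{corollary}
Every sufficiently large natural number is the sum of at most five cube-full numbers. The order of the cube-full numbers as an asymptotic basis is either $4$ or $5$.
\end{corollary}

We therefore stop one summand short of the bound proposed by Erd\H os and Ivi\'c. Our method does reach the least possible number of summands in a ternary problem of mixed type. There is no $k\ge3$ for which all large $n$ are known to have the form $x_1^2+x_2^2+x_3^k$ with natural numbers $x_i$. For odd $k$ there are in fact infinitely many exceptions, as was shown by Dietmann and Elsholtz \cite{DE} following Jagy and Kaplansky \cite{JK}. The exceptions disappear when one square is relaxed to a squareful number.

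\begin{theorem}\label{t2}
Let $k\ge3$ be odd and let $\varepsilon>0$. Every sufficiently large $n$ has at least $n^{1/k-\varepsilon}$ representations
$$n=x_1^2+\ell^3x_2^2+x_3^k$$
in natural numbers, with $\ell$ a prime not exceeding $(\log n)^{O_k(1)}$.
\end{theorem}

In particular, one of the three summands in Heath-Brown's theorem may be required to be $r$-full, however large $r$ is. We do not treat even $k$. Both theorems use Siegel's theorem, and so are ineffective.

We close the introduction by recording where the ingredients come from. Pairing cubes so as to produce a quadratic form goes back at least to Linnik \cite{Lin43}. A polynomial identity is combined with a sieve for the values of a binary form by Friedlander and Wooley \cite{FW}; there the form is fixed and unproved hypotheses are needed. Blomer \cite{Blo} used products of many prime ideals to cover class groups in his work on sums of two squareful numbers, and our covering argument is of the type introduced by Erd\H os and R\'enyi \cite{ER}. Friable values of reducible binary cubic forms were counted by Balog, Blomer, Dartyge and Tenenbaum \cite{BBDT}. We prove the variant that we need with a bilinear form like that of Fouvry and Iwaniec \cite{FI}. Finally, we use Linnik's treatment of exceptional characters \cite{Lin42}, Hooley's argument on roots of congruences \cite{Hoo} as recast by Kowalski and Soundararajan \cite{KS}, and a simple case of the determinant method \cite{BP}.

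\section{Class groups and a cubic identity}
Throughout, $n$ is large and $L=\log n$. The letters $p$, $\ell$ and $\varpi$ denote primes. Let $T$ and $U$ be coprime odd natural numbers with $8\mid T+U$, and put
\begin{equation}\label{2.1}
f(v,w)=Tv^2+Tvw+\tfrac14(T+U)w^2=\tfrac14\bigl(T(2v+w)^2+Uw^2\bigr).
\end{equation}
This is a primitive form of discriminant $-TU$. When $m$ and $w$ are odd, the numbers
\begin{equation}\label{2.2}
x_1,x_2=\tfrac12\bigl(mT\pm(2v+w)\bigr),\qquad x_3,x_4=\tfrac12(mU\pm w)
\end{equation}
are integers, and
\begin{equation}\label{2.3}
x_1^3+x_2^3+x_3^3+x_4^3=\tfrac14(T^3+U^3)m^3+3mf(v,w).
\end{equation}

To solve (\ref{1.1}) through (\ref{2.3}), we must show that $f$ represents some member of a thin sequence. For a single form this is beyond the sieve, which gives no control of large prime factors. We shall instead find many pairs $(T,U)$, each with a cube-full multiplier $c$, for which $c(T^3+U^3)$ is always the same. All these pairs lead to the same sequence. We may then choose a member of the sequence with few prime factors first, and afterwards choose a pair for which those primes split. The class number is dealt with by making the sequence divisible by a suitable square, which we now construct. Write $\Cl(D)$ for the class group of the quadratic order of discriminant $D$.

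\begin{lemma}\label{lW}
Fix $K\ge1$ and an odd number $t\ge3$, and put $Y=\exp(L^{1/3})$. Let $\cQ$ be the set of primes $p\in(Y,2Y]$ with $p\equiv-1\pmod t$ and $p\nmid n$. There is a product $W\le\exp(L^{1/2})$ of primes from $\cQ$ with the following property. For every discriminant $D$ with $-L^K\le D<0$ and $(D,t)=1$, every class in $\Cl(D)^2$ contains an ideal of norm $W^2$.
\end{lemma}

\begin{proof}
Let $\chi$ be a character of $\Cl(D)$ and $\psi$ a character modulo $t$. Since $(D,t)=1$, the norms of principal ideals prime to $tD$ cover all reduced classes modulo $t$. Hence the Hecke character $\chi\cdot(\psi\circ{\rm N})$ is trivial only when $\chi$ and $\psi$ are both trivial, and is real only when both are real. In the real case $\chi$ is a genus character. The $L$-function is then a product of two Dirichlet $L$-functions, apart from finitely many Euler factors, and Siegel's theorem applies to it. As $|D|\le(\log Y)^{3K}$, the prime ideal theorem \cite[Theorems 5.13 and 5.35]{IK} gives
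$$\sum_{Y<{\rm N}\mathfrak p\le2Y}\chi(\mathfrak p)\psi({\rm N}\mathfrak p)\ll_B Y(\log Y)^{-B}$$
for every $B$, unless $\chi$ and $\psi$ are both trivial. Thus, uniformly in $D$, each class contains $(1+o(1))|\cQ|/|\Cl(D)|$ prime ideals whose norm lies in $\cQ$.

We build $W$ one prime at a time, starting from $W=1$ and allowing repetitions. Let $H=\Cl(D)^2$, and let $E\subseteq H$ consist of the classes that contain an ideal of norm $W^2$. Put $\alpha=|E|/|H|$ and $\phi_D=(1-\alpha)/\alpha$. When $W$ is replaced by $Wp$, the new set contains $E$. It also contains $E[\mathfrak p]^2$ if $\mathfrak p$ has norm $p$.

The mean of $|Ey\setminus E|$ over $y\in H$ is $\alpha(1-\alpha)|H|$, and no value exceeds twice this mean. Hence at least one third of the elements $y$ give at least half the mean. Adjoining $Ey$ for such a $y$ multiplies $\phi_D$ by at most $(2-\alpha)/(3-\alpha)\le\frac23$. By the first paragraph, at least one seventh of the primes in $\cQ$ have this effect, and no prime increases $\phi_D$. On averaging, we find $p\in\cQ$ which multiplies $\sum_D\phi_D$ by at most $\frac{20}{21}$. This sum is initially at most $L^{2K}$, and it is at least $L^{-K}$ unless it vanishes. It therefore vanishes after $O(\log L)$ steps.
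\end{proof}

\begin{lemma}\label{lrep}
Let $K,t,W$ be as in Lemma \ref{lW}, and let $d\le L^K$ be a natural number with $d\equiv7\pmod8$ and $(d,t)=1$. Let $f$ be a primitive positive form of discriminant $-d$ which represents a number $\rho$ prime to $d$. Suppose that $N\ge1$ satisfies
\begin{enumerate}
\item[(i)] $\bigl(\frac{\rho N}{\ell}\bigr)=1$ for every $\ell\mid d$;
\item[(ii)] $\bigl(\frac pd\bigr)=1$ for every $p$ dividing $N$ to an odd power.
\end{enumerate}
Then $W^2N=f(v,w)$ for some integers $v$ and $w$ which are not both even.
\end{lemma}

\begin{proof}
By (i), we have $(N,d)=1$. By quadratic reciprocity the primes in (ii) split, and so does $2$. There is therefore an ideal $\mathfrak a$ of norm $N$ which is divisible by at most one of the two primes above $2$. The genus characters for the discriminant $-d$ are the symbols $\bigl(\frac{\cdot}{\ell}\bigr)$ with $\ell\mid d$, and the principal genus is $\Cl(-d)^2$ (see \cite[Theorem 3.15]{Cox}).

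Write $f(v,w)={\rm N}(v\beta_1+w\beta_2)/{\rm N}\mathfrak b$, where $\beta_1,\beta_2$ is a basis of an invertible ideal $\mathfrak b$. By (i), the class of $\mathfrak{ab}$ is a square. Lemma \ref{lW} gives an ideal $\mathfrak w$ of norm $W^2$ for which $\mathfrak{abw}$ is principal, say with generator $v\beta_1+w\beta_2$. Then $f(v,w)=W^2N$. Since $W$ is odd, the ideal $\mathfrak{aw}$ is not divisible by $2$, and so $v$ and $w$ are not both even.
\end{proof}

\section{Two sieve inequalities}
We use the fundamental lemma of the sieve in the following form (see \cite[Fundamental Lemma 6.3]{IK}).

\begin{lemma}\label{lfund}
For each $j\ge1$ there is a natural number $\sigma(j)$ with the following property. Let $z\ge2$, and let $P$ be a product of distinct primes not exceeding $z$. There are real weights $\lambda_e$ with $|\lambda_e|\le1$, supported on the divisors $e<z^{\sigma(j)}$ of $P$, such that $\sum_{e\mid t}\lambda_e\le 1_{(t,P)=1}$ for all $t\ge1$, and such that
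$$\sum_e\lambda_eg(e)\ge\tfrac12\prod_{p\mid P}(1-g(p))\gg_j(\log z)^{-j}$$
for every multiplicative $g$ with $0\le g(p)\le\min\{j/p,1-1/p\}$ for $p\mid P$.
\end{lemma}

The second inequality bounds the number of quadratic characters that correlate with a given sequence.

\begin{lemma}\label{lls}
Fix $\kappa\in(0,1)$, and let $L^{1/\kappa}\le Z\le Y\le n$. Let $|\alpha_t|\le1$, and suppose that $\alpha_t=0$ whenever $t$ has a prime factor not exceeding $L^{1/\kappa}$. Then at most $4Y^{9\kappa}$ odd squarefree numbers $\delta\in(1,Y]$ satisfy
\begin{equation}\label{3.1}
\Bigl|\sum_{t\le Z}\alpha_t\leg\delta t\Bigr|>Z^{1-\kappa}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\delta$ modulo $4$. After changing the signs of some $\alpha_t$, we may replace $\bigl(\frac\delta t\bigr)$ by $\bigl(\frac t\delta\bigr)$, which is a primitive character modulo $\delta$. Let $j$ be least with $Z^j\ge Y^2$, so that $j\le L$ and $Z^j\le Y^3$. The $j$th power of our sum has the form $\sum_{t\le Z^j}\beta_t\bigl(\frac t\delta\bigr)$, with $\sum|\beta_t|\le Z^j$. If $\beta_t\ne0$, then $t$ has at most $\kappa\log t/\log L$ prime factors, counted with multiplicity. Each of these is assigned to one of $j\le L$ factors, whence $|\beta_t|\le t^\kappa$. The large sieve \cite[Theorem 7.13]{IK} now shows that the number of $\delta$ in question is at most
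$$(Z^j+Y^2)Z^{j(1+\kappa)}Z^{-2j(1-\kappa)}\le2Z^{3j\kappa}\le2Y^{9\kappa}.$$
There are two classes modulo $4$ to consider, and the lemma follows.
\end{proof}

\section{Sums of two cubes with prescribed prime factors}
In this section and the next two, $n$ is not a cube. We put
$$\sigma=\sigma(3),\quad \kappa=10^{-4},\quad\eta=10^{-6},\quad A=10^{11}\sigma,\quad X=L^A .$$
All implied constants are absolute.

Choose $b\in\{5,7\}$ so that none of $n$, $n/b$ and $n/b^2$ is a rational cube. This is possible, since failure for both values of $b$ would make $n$ a cube. By the Chebotarev density theorem, there are $(3+o(1))L/\log L$ primes $p\equiv1\pmod3$ in $(L,10L]$ for which $b$ is a cubic non-residue. At most $L/\log L$ of them divide $n$. Modulo each of the others, one of $n$, $n/b^4$ and $n/b^5$ is a cube. We may therefore fix $a\in\{1,b^4,b^5\}$ and a set $\cP$ of at least $L/(2\log L)$ primes $p\equiv 1\pmod 3$ in $(L,10L]$, none dividing $n$, such that
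\begin{equation}\label{4.1}
au^3\equiv n\pmod p\quad\text{has three solutions for each }p\in\cP .
\end{equation}
Note that the polynomial $au^3-n$ is irreducible over $\mathbb Q$.

\begin{lemma}\label{lfam}
There are a set $\cS\subset\cP$ with $|\cS|\le L^{1-\eta}$, a positive multiple $h\le X$ of $210$, and a set $\cD$ of at least $X^{2-16\eta}$ integers, with the following properties. No $d\in\cD$ has a prime factor up to $L^{1/\kappa}$. Each $d\in\cD$ has a factorisation $d=TU$ in which $T$ and $U$ are coprime and
\begin{equation}\label{4.2}
1\le T,U\le X,\qquad T\equiv1,\quad U\equiv-1\pmod{840},
\end{equation}
and for which $T^3+U^3=4hR$ with $R$ composed of primes from $\cS$.
\end{lemma}

\begin{proof}
Let $\omega=\exp(2\pi i/3)$. For $\zeta=T+U\omega\in\mathbb Z[\omega]$ write $V=T+U$, so that $T^3+U^3=V|\zeta|^2$. Put $G=X^\eta$, and fix an element of $\mathbb Z[\omega]$ of norm $p$ for each $p\in\cP$. Let $\Xi$ be the set of products of $2A(1-\eta)$ distinct such elements. Let $\cM$ be the set of products of $A(1-10\eta)$ distinct primes from $\cP$. For $\xi\in\Xi$ and $M\in\cM$ we have $X/G\le|\xi|\ll X/G$ and $M\asymp XG^{-10}$. Moreover
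$$|\Xi|=(X/G)^2L^{o(1)},\qquad L^{o(1)}\le\sum_{M\in\cM}M^{-1}\ll1 .$$

Take the weights of Lemma \ref{lfund} with $j=3$, for the primes in $(7,L^{1/\kappa}]$. They are supported on $e<G^{1/10}$. Put $\beta(\zeta)=\sum_{e\mid TU}\lambda_e$ when (\ref{4.2}) holds, and $\beta(\zeta)=0$ otherwise. We seek a lower bound for
$$S=\sum_{\xi\in\Xi}\ \sum_{\gamma\in\mathbb Z[\omega]}\beta(\gamma\xi)\sum_{M\in\cM}1_{M\mid V(\gamma\xi)} .$$
Only those $\gamma$ with $0<|\gamma|\le G$ contribute. Write $S=S_0+S_1$, where $S_0$ is obtained by replacing $1_{M\mid V}$ with $1/M$.

For fixed $\xi$, the inequalities in (\ref{4.2}) confine $\gamma$ to a rhombus of side $\asymp G$ and area $\asymp G^2$, and the congruences fix $\gamma$ modulo $840$. If $p\nmid|\xi|^2$, then the proportion of classes $\gamma$ modulo $p$ with $p\mid TU$ is $(2p-1)/p^2$. If $p$ divides $|\xi|^2$, then $\gamma\xi$ runs modulo $p$ over a line on which $T^2-TU+U^2=0$, and the proportion is $1/p$. Counting lattice points for the modulus $840e$ incurs an error $O(e^2G)$. Thus $\sum_\gamma\beta(\gamma\xi)\gg G^2(\log L)^{-3}$, and
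\begin{equation}\label{4.3}
S_0\ge X^2L^{o(1)} .
\end{equation}

Put $\theta(\zeta)=\beta(\zeta)\sum_{M\in\cM}(1_{M\mid V}-1/M)$. A non-zero integer of size $L^{O(1)}$ has $O(1)$ prime factors in $\cP$. The sum over $M$ is therefore bounded on the support of $\beta$, and $|\theta(\zeta)|\le L^{o(1)}$ by the divisor bound. Cauchy's inequality gives
\begin{equation}\label{4.4}
S_1^2\ll (X/G)^2\sum_{0<|\gamma|,|\gamma'|\le G}\Bigl|\sum_\xi\theta(\gamma\xi)\theta(\gamma'\xi)\Bigr|,
\end{equation}
where $\xi$ now runs over all of $\mathbb Z[\omega]$ in a disc about $0$ of radius $O(X/G)$.

Let $T,U,V$ and $T',U',V'$ be the values attached to $\gamma\xi$ and $\gamma'\xi$, regarded as integral linear forms in the two coordinates of $\xi$. Let $\Delta$ be the product of the determinants of $V$ with each of the other five forms. Two of these determinants are $\pm|\gamma|^2$. For fixed $\gamma$, each of the other three vanishes only when $\gamma'$ lies on a certain line. Hence there are $O(G^4/L)$ pairs $(\gamma,\gamma')$ for which $\Delta=0$ or $\gamma$ is divisible by a prime of $\cP$. For these we bound the inner sum in (\ref{4.4}) trivially, by $(X/G)^2L^{o(1)}$.

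For any other pair, expand both factors $\beta$ and the first of the two sums over $\cM$. This gives terms indexed by $e$, $e'$ and $M$.

Consider first a term with $(M,\Delta ee')=1$, and fix the value of $V'$, for which there are at most $2X$ choices. Then $\xi=\xi_0+j\xi_1$, where $j$ runs over an interval, and the value of $V$ at $\xi_1$ divides $\Delta$. Fix also $j$ modulo $840ee'$. All the congruence conditions are now decided, and $V$ runs over a progression whose difference is prime to $M$. The sum of $1_{M\mid V}-1/M$ over this progression is $O(1)$. These terms therefore contribute
$$\ll X|\cM|\sum_{e,e'<G^{1/10}}ee'\ll X^2G^{-9}.$$

In the remaining terms, $M$ shares a prime with $\Delta TUT'U'$. We take absolute values, and note that for each $\xi$ there are at most $L^{o(1)}$ choices of $e$ and $e'$. For fixed $\xi$, the sum of $1/M$ over the $M$ in question is $O(1/L)$. If one of these $M$ divides $V$, then some $p\in\cP$ divides both $V$ and $\Delta TUT'U'$. There are $O(1)$ primes $p\in\cP$ dividing $\Delta$. For each of them $V$ is not identically zero modulo $p$, because $p\nmid\gamma$, so $O((X/G)^2/L)$ values of $\xi$ arise. If instead $p\nmid\Delta$, then two forms which are independent modulo $p$ vanish at $\xi$, and so $p\mid\xi$. Summing over $p>L$, we again find $O((X/G)^2/L)$ values of $\xi$.

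For these pairs, then, the inner sum in (\ref{4.4}) is at most $(X/G)^2L^{-1+o(1)}$. It follows that $|S_1|\le X^2L^{-1/2+o(1)}$, and (\ref{4.3}) yields $S\ge X^2L^{o(1)}$.

Each $\zeta$ arises in $S$ from $O(1)$ triples $(\xi,\gamma,M)$. Hence at least $X^2L^{o(1)}$ pairs $(T,U)$ satisfy (\ref{4.2}), have $TU$ free of primes up to $L^{1/\kappa}$, and have $T^3+U^3$ divisible by some $M|\xi|^2\gg X^3G^{-12}$. Only $O(X^2/L)$ of these pairs fail to be coprime, and we discard them. Write $T^3+U^3=4hR$, where $R$ is the part composed of primes from $\cP$. Then $210\mid h$ and $h\ll X^{12\eta}$. We keep the pairs with the most frequent value of $h$.

Each $R$ has at most $3A$ prime factors. A random subset $\cS$ of $\cP$ of size $\lfloor L^{1-\eta}\rfloor$ contains all of them with probability $\gg L^{-3A\eta}=X^{-3\eta}$. Some choice of $\cS$ therefore retains at least $X^{2-15\eta}L^{o(1)}$ pairs. By the divisor bound, these have at least $X^{2-16\eta}$ distinct products $TU$.
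\end{proof}

Fix one such factorisation for each $d\in\cD$. We have $d\equiv-1\pmod{840}$. Also $-d$ is congruent to $T^2$ modulo $T+U$, and to $(T-U)^2$ modulo $T^2-TU+U^2$. As $(d,T^3+U^3)=1$, quadratic reciprocity gives
\begin{equation}\label{4.5}
\leg pd=1\quad\text{for every }p\mid hR .
\end{equation}
Let $W$ be given by Lemma \ref{lW} with $K=2A$ and $t=3$, and put
$$C=W^3\prod_{p\in\cS}p^{3A+3}.$$
Then $C/R$ is a cube-full integer for every $d\in\cD$, and $\log C\ll L^{1-\eta}\log L$.

\section{The roots of a cubic congruence}
We need $n-au^3-hCm^3$ to be divisible by $CW^2m$. This modulus is larger than the range available for $u$, and we compensate by choosing $m$ so that the congruence has many roots. Put
$$r=\lfloor L/(100\log L)\rfloor\quad\text{and}\quad z=3^{r/(8\sigma)} .$$
Each of $C$, $W$, $h$ and $X$ is $3^{o(r)}$. Let $m_1$ be a product of $r$ distinct primes from $\cP\setminus\cS$, so that $m_1\le n^{1/99}$.

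Put $Y_i=n^{2^{-i}/100}$ for $1\le i\le s$, where $s$ is least with $Y_s^{20}\le z$. Then $2^s\ll\log L$ and $Y_s>z^{1/40}$. Define $Y_0$ by
$$hC(2^{s+1}m_1Y_0Y_1\cdots Y_s)^3=n/4,$$
and note that $Y_0>n^{3/10}$. Let $\cL_i$ be the set of primes $\varpi\equiv2\pmod3$ in $(Y_i,2Y_i]$ which do not divide $n$, so that $|\cL_i|\gg Y_i/\log Y_i$. Let $\cR$ be the set of numbers
$$m=m_1\varpi_0\varpi_1\cdots\varpi_s\qquad(\varpi_i\in\cL_i).$$
For $m\in\cR$, write
$$F_m(u)=n-au^3-hCm^3,\qquad Q_m=CW^2m,$$
and let $I_m$ be the interval on which $0<F_m(u)<Cm^3X^{-3}$. Then $I_m\subset(0,n^{1/3})$, and both $m$ and $|I_m|$ have size $n^{1/3}3^{o(r)}$. Define
$$\cA=\{(m,u):m\in\cR,\ u\in I_m\cap\mathbb Z,\ 6Q_m\mid F_m(u)\}.$$
To each pair in $\cA$ we attach the positive even integer
\begin{equation}\label{5.1}
N=F_m(u)/(3Q_m).
\end{equation}
Let $\cA_0$ consist of the pairs for which $N$ has no prime factor in $(7,z]$. Finally, let $\cD(N)$ be the set of $d\in\cD$ such that $\bigl(\frac{hN}{\ell}\bigr)=1$ for every $\ell\mid d$.

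\begin{lemma}\label{lsift}
One has $|\cA|=|\cR|3^{r+o(r)}$. For each $d\in\cD$, there are $\gg|\cA|L^{-3}$ pairs in $\cA_0$ with $d\in\cD(N)$.
\end{lemma}

\begin{proof}
Modulo $6$, and modulo each prime dividing $Q_m$, we have $F_m(u)\equiv n-au^3$. There is one root modulo $6$. By (\ref{4.1}) there are three simple roots modulo each prime in $\cS$ and each prime dividing $m_1$. There is one simple root modulo each other prime factor of $Q_m$. Thus $F_m$ has $\nu=3^{r+|\cS|}$ roots modulo $6Q_m$. We put
$$B_m=\nu|I_m|/(6Q_m)=3^{r+o(r)} .$$

Let $d\in\cD\cup\{1\}$, and let $e<z^\sigma$ be squarefree and prime to $210d$. The conditions
$$6Q_m\mid F_m(u),\qquad e\mid N,\qquad\leg{hN}\ell=1\quad(\ell\mid d)$$
define a set $\Omega$ of at most $\nu ed$ classes modulo $q=6Q_med$. Under the Chinese Remainder Theorem, $\Omega$ is a product of local sets. The number of $u\in I_m$ lying in these classes may be written
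\begin{equation}\label{5.2}
|I_m||\Omega|/q+E_m(d,e)=B_m\vartheta_m(d)g_m(e)+E_m(d,e).
\end{equation}
Here $g_m$ is multiplicative. Hensel's lemma gives $g_m(p)=1/p$ when $p\mid Q_m$, and otherwise $g_m(p)\le3/p$. The factor $\vartheta_m(d)$ is the product, over $\ell\mid d$, of the proportion of $u$ modulo $\ell$ for which $3hQ_mF_m(u)$ is a non-zero square. There are $O(1)$ such $\ell$. They lie in $(L^{1/\kappa},X]$, and none divides $3ahQ_m$. By Weil's bound for a cubic polynomial, each proportion is at least $\frac13$. Hence $\vartheta_m(d)\gg1$.

By the Erd\H os--Tur\'an inequality,
$$E_m(d,e)\ll\nu ed\Bigl(3^{-r}+\sum_{1\le j\le3^r}\frac{|\widehat\Omega(j)|}j\Bigr),\qquad
\widehat\Omega(j)=\frac1{|\Omega|}\sum_{u\in\Omega}\exp(2\pi iju/q).$$
The sum $\widehat\Omega(j)$ is a product of local factors, each of modulus at most $1$. Suppose that $p\mid m_1$ and $p\nmid je$. Then $p$ divides $q$ exactly once, and the factor at $p$ is $s_p\bigl(j\,\overline{q/p}\bigr)$, where the bar denotes inversion modulo $p$ and
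$$s_p(y)=\frac13\sum_{\substack{u\bmod p\\ au^3\equiv n}}\exp(2\pi iyu/p).$$
Parseval's identity shows that the mean of $|s_p(y)|^2$ over non-zero $y$ is less than $\frac13$. Since $je\le3^{2r}$ and every prime factor of $m_1$ exceeds $L$, there are $r-o(r)$ such primes $p$.

Now fix $\varpi_1,\dots,\varpi_s$ and let $\varpi_0$ vary, so that $q/\varpi_0$ is fixed. By the Brun--Titchmarsh theorem, each reduced class modulo $m_1$ contains $O(|\cL_0|/\varphi(m_1))$ members of $\cL_0$. The mean of $|\widehat\Omega(j)|^2$ over $\varpi_0$ is therefore at most $3^{-r+o(r)}$. Cauchy's inequality now gives
$$\sum_{m\in\cR}\sum_e|E_m(d,e)|\le|\cR|z^{2\sigma}3^{r/2+o(r)}=|\cR|3^{3r/4+o(r)} .$$
Taking $d=e=1$ in (\ref{5.2}), we obtain $|\cA|\sim\sum_mB_m$, which is the first assertion. For the second, apply Lemma \ref{lfund} with the primes in $(7,z]$ that do not divide $d$, and sum over $m$. The primes dividing $d$ need no sifting, as they cannot divide $N$ when $d\in\cD(N)$.
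\end{proof}

We must also show that no one large number divides many of the integers $N$. This is the purpose of the factors $\varpi_1,\dots,\varpi_s$.

\begin{lemma}\label{ldet}
Suppose that $z<\delta\le n$ and $(\delta,210)=1$. Then, uniformly in $\delta$, at most $3^{o(r)}\delta^{-1/200}|\cA|$ pairs in $\cA$ have $\delta\mid N$.
\end{lemma}

\begin{proof}
Let $i\ge1$ be least with $Y_i^{20}\le\delta$, and write $Y=Y_i$. Then $Y\ge\delta^{1/200}$. Write $m=m_0\varpi$ with $\varpi\in\cL_i$, and $u=u_0+m_0t$ with $0\le u_0<m_0$. Since $au_0^3\equiv n\pmod{m_0}$, there are $3^r|\cR|/|\cL_i|$ choices for $(m_0,u_0)$. Fix one, and put
$$\Phi(t)=\bigl(n-a(u_0+m_0t)^3\bigr)/m_0 .$$
This cubic has integer coefficients and is irreducible over $\mathbb Q$. The pairs $(\varpi,t)$ to be counted satisfy $0\le t<n^{1/3}/m_0\le Y^2$, as well as
\begin{equation}\label{5.3}
\Phi(t)\equiv0\pmod\varpi,\qquad\Phi(t)-hCm_0^2\varpi^3\equiv0\pmod\delta .
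\end{equation}

Attach to each pair the vector $(1,t,t^2,t^3,\varpi^3)$. The second congruence in (\ref{5.3}) is a linear relation modulo $\delta$, satisfied by all these vectors. Its coefficients include $-3au_0^2$ and $-am_0^2$. Since $(u_0,m_0)=1$, no prime factor of $\delta$ divides both. Hence $\delta$ divides the determinant of any five of the vectors. Every minor formed from the vectors is $O(Y^{15})$, while $\delta\ge Y^{20}$, so these determinants vanish. By Cramer's rule, all our pairs satisfy a single non-trivial relation
$$\Psi(t)+\psi\varpi^3=0,$$
where $\Psi\in\mathbb Z[t]$ has degree at most $3$, and $\psi$ and the coefficients of $\Psi$ are integers of size at most $Y^{20}\le n^{1/10}$. We may suppose that there is at least one pair, and then $\Psi\ne0$.

If $\Psi$ were proportional to $\Phi$, then comparison of the coefficients of $t$ and $t^3$ would show that $m_0^2$ divides the leading coefficient of $\Psi$. This is impossible, because $m_0>n^{3/10}$. The resultant of $\Phi$ and $\Psi$ is therefore a non-zero integer of size $n^{O(1)}$. Every $\varpi$ that occurs divides both $\Phi(t)$ and $\Psi(t)$, and so divides this resultant. Thus only $O(L)$ primes $\varpi$ occur. Each determines $u$ modulo $m$, and leaves at most $3^{o(r)}$ values of $u$. The total count is at most $3^{r+o(r)}|\cR|/Y$, and the lemma follows from Lemma \ref{lsift}.
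\end{proof}

\section{The proof of Theorem \ref{t1}}
Call an odd squarefree number $\delta\in(z,n]$ \emph{exceptional} if it violates one of the inequalities
\begin{align}
\Bigl|\sum_{t:\ yt\in\cD}\leg\delta t\Bigr|&\le(X^2/y)^{1-\kappa},\label{6.1}\\
\Bigl|\sum_{t>X:\ yt\in\cD}\mu^2(t)\leg{hN_0}t\leg\delta t\Bigr|&\le(X^2/y)^{1-\kappa},\label{6.2}
\end{align}
where $y$ runs over the natural numbers up to $X$, and $N_0$ over the $16$ divisors of $210$. By Lemma \ref{lls} with $Z=X^2/y$, there are $O(XY^{9\kappa})$ exceptional numbers up to $Y$, for $z\le Y\le n$. Since $\frac1{200}-9\kappa>\frac1{300}$, Lemma \ref{ldet} and a dyadic summation show that the number of pairs in $\cA_0$ for which $N$ has an exceptional divisor prime to $210$ is at most
$$3^{o(r)}z^{-1/300}|\cA|=o(|\cA|L^{-3}).$$
On the other hand, Lemma \ref{lsift} shows that the sum of $|\cD(N)|$ over $\cA_0$ is $\gg|\cD||\cA|L^{-3}$. We may therefore fix a pair $(m,u)\in\cA_0$ for which $N$ has no such divisor, and for which
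\begin{equation}\label{6.3}
|\cD(N)|\gg|\cD|L^{-3}\ge X^{2-17\eta}.
\end{equation}

Write $N=N_0N_1N_2^2$, where $N_0\mid210$ and $N_1$ is a product of distinct primes exceeding $z$. Consider the sum
$$\Sigma=\sum_{d\in\cD}\ \prod_{\ell\mid d}\Bigl(1+\leg{hN}\ell\Bigr)\prod_{p\mid N_1}\Bigl(1+\leg pd\Bigr)=\sum_{\delta\mid N_1}\Sigma_\delta ,$$
where $\Sigma_\delta$ is obtained by replacing the last product with $\bigl(\frac\delta d\bigr)$. Since $hN$ is prime to every $d\in\cD$, only the members of $\cD(N)$ contribute. In particular $\Sigma_1\ge|\cD(N)|$. For $d\in\cD(N)$ we have $\bigl(\frac{hN}d\bigr)=1$. Also $\bigl(\frac{hN_0}d\bigr)=1$ by (\ref{4.5}), because $210\mid h$. Hence $\bigl(\frac{N_1}d\bigr)=1$, and $\Sigma_{N_1}=\Sigma_1$.

Suppose next that $N_1=\delta\delta'$ with $\delta,\delta'>1$. Expanding the product over $\ell$ gives
$$\Sigma_\delta=\sum_{d_1d_2\in\cD}\mu^2(d_1)\leg{hN_0}{d_1}\leg{\delta'}{d_1}\leg{\delta}{d_2}.$$
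Neither $\delta$ nor $\delta'$ is exceptional. When $d_1\le X$, we apply (\ref{6.1}) to the sum over $d_2$. When $d_1>X$ we have $d_2<X$, and we apply (\ref{6.2}), with $\delta'$, to the sum over $d_1$. Thus
$$|\Sigma_\delta|\le2\sum_{y\le X}(X^2/y)^{1-\kappa}\ll X^{2-\kappa}\log X .$$
The number of divisors of $N_1$ is at most $2^{L/\log z}\le L^{800\sigma}\le X^\eta$. As $\kappa=100\eta$, comparison with (\ref{6.3}) shows that $\Sigma>0$. Consequently there is $d\in\cD(N)$ with $\bigl(\frac pd\bigr)=1$ for all $p\mid N_1$.

Let $T$, $U$ and $R$ correspond to this $d$, and let $f$ be the form (\ref{2.1}). It represents $\rho=hR$, on taking $2v+w=T$ and $w=U$. The integer $RN$ satisfies condition (i) of Lemma \ref{lrep} because $d\in\cD(N)$. It satisfies condition (ii) by (\ref{4.5}) and the choice of $d$. Hence
$$f(v,w)=W^2RN$$
with $v$ and $w$ not both even. If $w$ were even, then $v$ and $f(v,w)$ would be odd. Since $N$ is even, $w$ must be odd, and so (\ref{2.2}) defines integers $x_1,\dots,x_4$. By (\ref{2.1}), (\ref{5.1}) and the definition of $I_m$, both $(2v+w)^2$ and $w^2$ are at most
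$$4W^2RN=\frac{4RF_m(u)}{3Cm}<\frac{4Rm^2}{3X^3}<m^2 .$$
The $x_i$ are therefore positive. Finally, let $c=C/R$, which is cube-full and at most $n^\varepsilon$. From (\ref{2.3}) and (\ref{5.1}),
$$c(x_1^3+x_2^3+x_3^3+x_4^3)=hCm^3+3CW^2mN=n-au^3 .$$
This is (\ref{1.1}) with $x_0=u$, and Theorem \ref{t1} is proved.

\section{The proof of Theorem \ref{t2}}
Here the coefficient $\ell^3$ supplies the family of discriminants directly, and the variable to be sifted has a long range. Implied constants may now depend on $k$. Put
$$P=n^{1/k},\quad\tau=1/(4k\sigma(k)),\quad\kappa=\tau/10,\quad Z=L^{2/\kappa},$$
and let $\cL$ be the set of primes $\ell\equiv7\pmod8$ in $(Z/2,Z]$. Take $W$ from Lemma \ref{lW}, with $K=6/\kappa$ and $t=k$.

Each $p\mid W$ has $(k,p(p-1))=1$ and $p\nmid n$, so the congruence $u^k\equiv n\pmod{W^2}$ is soluble. Also $u^k\equiv u\pmod6$. There is therefore a class of integers $u$ modulo $6W^2$ on which
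$$N=(n-u^k)/W^2$$
is an integer congruent to $-1$ modulo $6$. We sift these values of $N$, for $1\le u<P$, by the primes in $[5,n^\tau]$. The density at $p$ is $1/p$ when $p\mid W$. Otherwise it is at most $\min\{k/p,1-1/p\}$, since $0$ and $1$ cannot both be roots of $u^k\equiv n\pmod p$. The remainder for the modulus $e$ is $O(e)$, so the total remainder in Lemma \ref{lfund} is $O(P^{1/2})$. Hence there are $\gg PW^{-2}L^{-k}$ values of $u$ for which $N$ has no prime factor up to $n^\tau$.

Apply Lemma \ref{lls} to the indicator function of $\cL$. At most $4n^{9\kappa}$ odd squarefree numbers $\delta\in(1,n]$ satisfy (\ref{3.1}). If one of these divides a sifted value of $N$, then it has a prime factor exceeding $n^\tau$, and so it divides $N$ for only $O(Pn^{-\tau})$ values of $u$. Removing all such $u$ costs $O(Pn^{-\kappa})$ values, and leaves at least $n^{1/k-\varepsilon}$. For each that remains,
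$$\sum_{\ell\in\cL}\ \prod_{p\mid N}\Bigl(1+\leg p\ell\Bigr)\ge|\cL|-2^{1/\tau}Z^{1-\kappa}>0 .$$
No $\ell\in\cL$ divides $N$, so some $\ell\in\cL$ has $\bigl(\frac p\ell\bigr)=1$ for all $p\mid N$.

Lemma \ref{lrep}, applied to the principal form with $d=\ell^3$ and $\rho=1$, now gives
$$n-u^k=v^2+vw+\tfrac14(1+\ell^3)w^2=(v+w/2)^2+\ell^3(w/2)^2 .$$
The left side is odd and $\frac14(1+\ell^3)$ is even. Thus $v(v+w)$ is odd, and $w$ is even. The left side is also prime to $\ell$ and congruent to $2$ modulo $3$, so neither term on the right vanishes. Taking $x_1=|v+w/2|$, $x_2=|w/2|$ and $x_3=u$, we obtain Theorem \ref{t2}.

\end{document}
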